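# The Bhargava–Gross–Wang lifting theorem from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava, Gross and Wang proved that a rational invariant with abelian stabilizer lifts to a rational orbit of some pure inner form exactly when a class $d_f\in H^2(k,G_f)$ vanishes. We prove this from the definitions with one line of computation. The proof needs no invariance of $d_f$ under twisting, no group extensions and no gerbes. We then give short proofs of their parametrization of orbits and of their classification of pencils of quadrics, including the value of $d_f$ in that case.

## 1. The theorem

Result numbers in [BGW] refer to the arXiv version.

Let $k$ be any field, $k^s$ a separable closure, and $\Gamma=\mathrm{Gal}(k^s/k)$. Let $G$ be a reductive $k$-group with a representation $\rho:G\to\mathrm{GL}(V)$. Let $f\in(V/\!\!/G)(k)$, and let $V_f$ be the fibre over $f$. We assume, as in [BGW], that

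> $X=V_f(k^s)$ is a single $G(k^s)$-orbit, with abelian stabilizers.

Cohomology means Galois cohomology, and all cochains are locally constant. For a cochain $c:\Gamma\to G(k^s)$ and $h\in G(k^s)$, put

$$D(c)_{\sigma,\tau}=c_\sigma\,{}^\sigma c_\tau\,c_{\sigma\tau}^{-1},\qquad (h\cdot c)_\sigma=h\,c_\sigma\,{}^\sigma h^{-1},$$

$$X^c=\{x\in X:\ c_\sigma\,{}^\sigma x=x\text{ for all }\sigma\in\Gamma\}.$$

Thus $c$ is a cocycle when $D(c)=1$, and $H^1(k,G)$ is the set of cocycles modulo $c\sim h\cdot c$. Directly from the definitions,

$$X^{h\cdot c}=hX^c.\tag{1}$$

**Pure inner forms.** A cocycle $c$ defines the pure inner form $G^c$, with Galois action $h\mapsto c_\sigma\,{}^\sigma h\,c_\sigma^{-1}$. So $G^c(k)=\{h:h\cdot c=c\}$.

To define the twisted fibre, [BGW] choose $u\in\mathrm{GL}(V)(k^s)$ with $\rho(c_\sigma)=u^{-1}\,{}^\sigma u$, by Hilbert's Theorem 90. They let $G^c$ act on $V$ through $u\rho u^{-1}$ and set $V_f^c(k)=V(k)\cap uX$. Since ${}^\sigma(ux)=u(c_\sigma\,{}^\sigma x)$, we have $V_f^c(k)=uX^c$. We therefore identify the $G^c(k)$-sets $V_f^c(k)$ and $X^c$.

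**The obstruction.** Fix $v\in X$, with stabilizer $S\subset G(k^s)$. Call a cochain $c$ *admissible* if $v\in X^c$. Admissible cochains exist: for each of the finitely many Galois conjugates of $v$, choose an element carrying it to $v$. Fix an admissible cochain $g$, and put

$$\sigma*a=g_\sigma\,{}^\sigma a\,g_\sigma^{-1}\qquad(a\in S).$$

This lies in $S$, because ${}^\sigma a$ fixes ${}^\sigma v$. The values of $D(g)$ also lie in $S$, because $g_\sigma\,{}^\sigma g_\tau$ and $g_{\sigma\tau}$ both carry ${}^{\sigma\tau}v$ to $v$.

By the definitions in [BGW, §2.4], the Galois module $G_f(k^s)$ is $(S,*)$, and $d_f\in H^2(k,G_f)$ is the class of $D(g)$. That is, $d_f$ is the set of all products $\partial a\cdot D(g)$, where $a:\Gamma\to S$ is a cochain and

$$(\partial a)_{\sigma,\tau}=a_\sigma\,(\sigma*a_\tau)\,a_{\sigma\tau}^{-1}.$$

**Theorem 1** ([BGW, Theorem 3]). *The class $d_f$ vanishes if and only if $V_f^c(k)\neq\emptyset$ for some pure inner form $G^c$. If $H^1(k,G)=1$, then $d_f$ vanishes if and only if $V_f(k)\ne\emptyset$.*

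## 2. Earlier proofs, and what is new

I know three earlier routes to Theorem 1.

1. **The proof in [BGW].** For necessity, they show that $d_f$ is independent of $g$ and $v$, deduce that it vanishes when $V_f(k)\neq\emptyset$, and compute that it is unchanged by twisting. Sufficiency is a separate computation, their Lemma 4.

2. **Gerbes.** As [BGW] remark, the theorem follows from Giraud's classification of gerbes [Gi].

3. **Group extensions.** This is the shortest of the three. The class $d_f$ is the abelian case of Springer's class of a homogeneous space [Sp]; see [Bo, §7], [FSS, §5] and [DLA, §2]. The steps are:
   - (a) Let $G(k^s)\rtimes\Gamma$ act on $X$, and show that the stabilizer of $v$ is a topological extension of $\Gamma$ by $S$.
   - (b) Identify the factor set of this extension with $D(g)$.
   - (c) Prove or quote the continuous form of Schreier's criterion [Sc]: an extension with abelian kernel splits exactly when its factor set is a coboundary.
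   - (d) Match continuous splittings with admissible cocycles.
   - (e) Move a rational point of a twist to $v$.

The proof below observes that the cocycle defining a pure inner form can itself serve as the cochain defining $d_f$. Both directions of the theorem then follow from one description of that class:

$$d_f=\{D(c): c\text{ admissible}\}.$$

Compared with [BGW], the whole separate argument for necessity disappears. Compared with the extension proof, steps (a), (b) and (d) disappear. What remains is (e) and a computation as long as the proof of (c) alone.

That computation is the classical rule for changing a factor set, and it also underlies Lemma 4 of [BGW]. I claim no new cohomological principle. The gain over the extension proof is modest and consists of the removed steps. Section 6 shows that every proof of Theorem 1 must yield the Galois form of (c).

Sections 4 and 5 shorten the proofs of Proposition 1, Corollary 5 and Theorems 6–9 of [BGW]. They are not needed for Theorem 1. No result of [BGW] is used anywhere.

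## 3. Proof of Theorem 1

Since ${}^\sigma v=g_\sigma^{-1}v$, a cochain $c$ is admissible exactly when every $c_\sigma g_\sigma^{-1}$ fixes $v$. So the admissible cochains are the pointwise products $ag$, where $a:\Gamma\to S$ is any cochain. Inserting $g_\sigma^{-1}g_\sigma$ in the definition of $D(ag)$ gives

$$D(ag)_{\sigma,\tau}=a_\sigma\,\bigl(g_\sigma\,{}^\sigma a_\tau\,g_\sigma^{-1}\bigr)\,\bigl(g_\sigma\,{}^\sigma g_\tau\,g_{\sigma\tau}^{-1}\bigr)\,a_{\sigma\tau}^{-1}=(\partial a)_{\sigma,\tau}\,D(g)_{\sigma,\tau},\tag{2}$$

because all four factors lie in the abelian group $S$. Hence the representatives of $d_f$ are exactly the $D(c)$ with $c$ admissible.

Therefore $d_f=0$ if and only if $D(c)=1$ for some admissible $c$. This says that $v\in X^c$ for some cocycle $c$. By (1) and transitivity, that holds if and only if $X^c\ne\emptyset$ for some cocycle $c$.

If $H^1(k,G)=1$, every cocycle has the form $c=h\cdot1$, and then $X^c=hV_f(k)$ by (1). This gives the last assertion. ∎

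**The definitions are consistent.** The notation $d_f\in H^2(k,G_f)$ presupposes the following facts. The argument above does not use them, but we verify them for completeness. Write $d=D(g)$.

- *The rule $*$ is a continuous action.* It is locally constant in $\sigma$. Since $g_1$ and $d_{\sigma,\tau}$ lie in $S$, we have $1*a=a$ and $\sigma*(\tau*a)=d_{\sigma,\tau}((\sigma\tau)*a)d_{\sigma,\tau}^{-1}=(\sigma\tau)*a$.
- *The cochain $d$ is a 2-cocycle.* Both $d_{\sigma,\tau}\,d_{\sigma\tau,\upsilon}$ and $(\sigma*d_{\tau,\upsilon})\,d_{\sigma,\tau\upsilon}$ cancel to $g_\sigma\,{}^\sigma g_\tau\,{}^{\sigma\tau}g_\upsilon\,g_{\sigma\tau\upsilon}^{-1}$.
- *The choices do not matter.* Replacing $g$ by $ag$ preserves $*$ because $S$ is abelian, and preserves $d_f$ by (2). Replacing $(v,g)$ by $(hv,h\cdot g)$ conjugates $S$, $*$ and $d$ by $h$.

## 4. The orbits of every pure inner form

Suppose $d_f=0$. By §3 we may take $g$ to be an admissible cocycle.

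**Theorem 2.** *The rule $[a]\mapsto[ag]$ defines a map $\gamma:H^1(k,G_f)\to H^1(k,G)$. For every cocycle $c$, the $G^c(k)$-orbits on $V_f^c(k)$ are in bijection with $\gamma^{-1}([c])$.*

*Proof.* By (1), the group $G(k^s)$ acts on the set

$$Z=\{(c,x): c\text{ a cocycle},\ x\in X^c\}$$

by $h(c,x)=(h\cdot c,hx)$. We describe its orbits in two ways.

First fix $c$. Its stabilizer is $G^c(k)$, so the orbits on $Z$ lying over the class $[c]$ correspond to the $G^c(k)$-orbits on $X^c$.

Next move $x$ to $v$. The orbits on $Z$ then correspond to the $S$-orbits of admissible cocycles. By (2), these cocycles are the $ag$ with $\partial a=1$. For $b\in S$,

$$(b\cdot(ag))_\sigma=b\,a_\sigma\,(\sigma*b)^{-1}\,g_\sigma .$$

So the orbits on $Z$ correspond to the classes $[a]\in H^1(k,G_f)$, and the orbit given by $[a]$ lies over $[ag]$. ∎

In particular, $f$ lifts to $V(k)$ itself if and only if $d_f=0$ and the trivial class is in the image of $\gamma$.

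The case $S=1$ is [BGW, Corollary 5]. If $v$ is rational, take $g=1$. The admissible cocycles are then just the cocycles with values in $S$, so the proof needs no commutativity and gives [BGW, Proposition 1]. The action on $Z$ is an elementary form of the familiar groupoid of $k$-points of a quotient stack; compare [Yu, §3.3.6].

## 5. Pencils of quadrics

Assume $\operatorname{char}k\ne2$. Let $G=\mathrm{SL}_n$ act on pairs of symmetric $n\times n$ matrices by

$$h(A,B)=(h^{-\mathsf T}Ah^{-1},\,h^{-\mathsf T}Bh^{-1}).$$

The invariant of a pair is the binary form $\operatorname{disc}(xA-yB)$, where $\operatorname{disc}=(-1)^{n(n-1)/2}\det$. Fix a form $f$ of degree $n$ with $f(x,1)=f_0\,p(x)$, where $f_0\in k^\times$ and $p$ is monic and separable of degree $n$.

Put $L=k[x]/(p)=k[\beta]$, with norm $N$. Let $R=\mathrm{Res}_{L/k}\mu_2$, and define $R_0$ by the exact sequence

$$1\to R_0\to R\xrightarrow{N}\mu_2\to1.$$

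Let $\delta:k^\times/k^{\times2}=H^1(k,\mu_2)\to H^2(k,R_0)$ be its connecting map.

**Theorem 3** ([BGW, Theorems 6–9]).

1. *The $\mathrm{SL}_n(k)$-orbits with invariant $f$ correspond to the pairs $(\alpha,t)\in L^\times\times k^\times$ with $t^2=f_0N(\alpha)$, modulo $(\alpha,t)\sim(\lambda^2\alpha,N(\lambda)t)$ for $\lambda\in L^\times$.*
2. *Over $k^s$ there is exactly one orbit with invariant $f$. It is closed, with stabilizer $(\mathbb Z/2)^{n-1}$.*
3. *We have $G_f=R_0$ and $d_f=\delta(f_0)$.*
4. *Let $n$ be even and $H=\mathrm{SL}_n/\mu_2$. The $H(k)$-orbits are obtained by adding the relations $(\alpha,t)\sim(e\alpha,e^{n/2}t)$ for $e\in k^\times$. Moreover $H_f=R_0/\mu_2$, and the obstruction for $H$ is the image of $\delta(f_0)$.*

All four parts come from one matrix formula. Its ingredients are the coefficient functional used in [BGW] and [Wo], and the classical description of matrices intertwining a cyclic matrix with its transpose (compare [TZ]). We do not need trace duality, Euler's formula, or the results on self-adjoint operators that [BGW] quote.

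Identify $L$ with $k^n$ using the basis $1,\beta,\dots,\beta^{n-1}$, and identify each $\lambda\in L$ with its multiplication matrix. Then $\det\lambda=N(\lambda)$. A matrix commuting with $\beta$ is $L$-linear, so it belongs to $L$.

Let $\ell:L\to k$ be the coefficient of $\beta^{n-1}$, and let $J=(\ell(\beta^{i+j}))_{0\le i,j<n}$. This matrix has ones on the antidiagonal and zeros above it, so $\operatorname{disc}J=1$. The matrix $J\lambda$ is the Gram matrix of $(\mu,\nu)\mapsto\ell(\lambda\mu\nu)$. It is therefore symmetric, and $J\lambda=\lambda^{\mathsf T}J$.

For $P\in\mathrm{GL}_n(k)$ and $\alpha\in L^\times$, define

$$w(P,\alpha)=\bigl(P^{\mathsf T}J\alpha^{-1}P,\ \ P^{\mathsf T}J\alpha^{-1}\beta P\bigr).$$

Its invariant is $\det(P)^2N(\alpha)^{-1}\det(x-y\beta)$. This equals $f$ exactly when $\det(P)^2=f_0N(\alpha)$.

**Lemma 4.** *Every pair with invariant $f$ has the form $w(P,\alpha)$. Also, $w(P',\alpha')=w(P,\alpha)$ if and only if $(P',\alpha')=(\lambda P,\lambda^2\alpha)$ for some $\lambda\in L^\times$.*

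*Proof.* The matrix $A$ is invertible because $f_0\ne0$. The characteristic polynomial of $A^{-1}B$ is the separable polynomial $p$, so $A^{-1}B=P^{-1}\beta P$ for some $P$. Define $M$ by $A=P^{\mathsf T}JMP$. Then $B=P^{\mathsf T}JM\beta P$. Both $JM$ and $JM\beta$ are symmetric, so

$$JM\beta=\beta^{\mathsf T}JM=J\beta M.$$

Hence $M\in L^\times$, and we take $\alpha=M^{-1}$.

If $w(P',\alpha')=w(P,\alpha)$, then comparing $A^{-1}B$ shows that $\lambda=P'P^{-1}$ commutes with $\beta$, so $\lambda\in L^\times$. For any $\lambda\in L^\times$ we have $w(\lambda P,\alpha')=w(P,\lambda^{-2}\alpha')$. This equals $w(P,\alpha)$ exactly when $\alpha'=\lambda^2\alpha$. ∎

The lemma applies over every extension field of $k$. The proof of its second assertion works over every commutative $k$-algebra.

*Proof of Theorem 3.*

**Part 1.** We have $h\,w(P,\alpha)=w(Ph^{-1},\alpha)$. Passing to $\mathrm{SL}_n(k)$-orbits in Lemma 4 therefore replaces $P$ by $t=\det P$.

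**Part 2.** Apply part 1 over $k^s$, where $L\otimes k^s\cong(k^s)^n$. Every $\alpha$ is a square, so every pair is equivalent to $(1,\pm\sqrt{f_0})$. The element $\lambda=(-1,1,\dots,1)$ exchanges the two signs, so there is exactly one orbit. The same holds over an algebraic closure, so the orbit is the whole fibre and is closed. By Lemma 4, the stabilizer of $w(P,\alpha)$ is the group scheme $P^{-1}R_0P$, which is $(\mathbb Z/2)^{n-1}$ over $k^s$.

**Part 3.** Choose $P\in\mathrm{GL}_n(k^s)$ with $\det P=\sqrt{f_0}$, and let $v=w(P,1)$. Choose a cochain $r:\Gamma\to R(k^s)$ with $N(r_\sigma)={}^\sigma\!\sqrt{f_0}/\sqrt{f_0}$, and put

$$g_\sigma=P^{-1}\,r_\sigma\,{}^\sigma P .$$

Then $\det g_\sigma=N(r_\sigma)^2=1$ and $g_\sigma\,{}^\sigma v=w(r_\sigma^{-1}P,1)=v$. So $g$ is admissible. For $\lambda\in R_0(k^s)$, cancellation gives

$$\sigma*(P^{-1}\lambda P)=P^{-1}\,{}^\sigma\lambda\,P,\qquad D(g)_{\sigma,\tau}=P^{-1}\bigl(r_\sigma\,{}^\sigma r_\tau\,r_{\sigma\tau}^{-1}\bigr)P.$$

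The first formula identifies the finite étale group $G_f$ with $R_0$. The bracket in the second is, by definition, a cocycle representing $\delta(f_0)$.

**Part 4.** An element of $H(k)$ is represented by some $h\in\mathrm{SL}_n(k^s)$ with ${}^\sigma h=\pm h$ for all $\sigma$. By Kummer theory, these $h$ are exactly the matrices $m/\sqrt e$ with $e\in k^\times$, $m\in\mathrm{GL}_n(k)$ and $\det m=e^{n/2}$. Every $e$ occurs. The formula $h^{-1}w(P,\alpha)=w(Pm,e\alpha)$ gives the added relations. The stabilizer in $H$ is the image of the stabilizer in $G$, and the image of $g$ is admissible for $H$. This proves the remaining assertions. ∎

The factor $r_\sigma$ in part 3 also repairs a slip in the arXiv proof of [BGW, Theorem 9]. The cochain chosen there has determinant ${}^\sigma\!\sqrt{f_0}/\sqrt{f_0}$, so it takes values in $\mathrm{SL}_n$ only when $f_0$ is a square.

## 6. A classical special case

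Let $E\to Q$ be a surjection of finite groups with abelian kernel. Suppose $Q=\mathrm{Gal}(k(\theta)/k)$ for a finite Galois extension $k(\theta)/k$, and let $\varphi:\Gamma\to Q$ be restriction. Let the constant group $G=E$ act on $V=k[Q]$ by left translation; as in [BGW], reductive groups need not be connected.

The vector $v=\sum_{q\in Q}q(\theta)[q]$ has distinct coordinates and satisfies ${}^\sigma v=\varphi(\sigma)^{-1}v$. So its stabilizer is $\ker(E\to Q)$ and its invariant $f$ is rational. The fibre over $f$ is one orbit because $E$ is finite.

Here the admissible cochains are the set-theoretic lifts of $\varphi$, and the cocycles are the homomorphisms $\Gamma\to E$. Theorem 1 thus says that $\varphi$ lifts to a continuous homomorphism exactly when its factor set is a coboundary. This is the classical criterion for embedding problems with abelian kernel [Ho].

Every proof of Theorem 1 therefore proves that criterion, whose usual proof is identity (2). Section 3 shows that the general theorem needs nothing further except the translation rule (1).

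## References

- **[BGW]** M. Bhargava, B. H. Gross, X. Wang, *Arithmetic invariant theory II*, arXiv:1310.7689.
- **[Bo]** M. Borovoi, *Abelianization of the second nonabelian Galois cohomology*, Duke Math. J. 72 (1993), 217–239.
- **[DLA]** C. Demarche, G. Lucchini Arteche, *Le principe de Hasse pour les espaces homogènes : réduction au cas des stabilisateurs finis*, arXiv:1704.08646.
- **[FSS]** Y. Z. Flicker, C. Scheiderer, R. Sujatha, *Grothendieck's theorem on non-abelian $H^2$ and local-global principles*, J. Amer. Math. Soc. 11 (1998), 731–750.
- **[Gi]** J. Giraud, *Cohomologie non abélienne*, Grundlehren 179, Springer, 1971.
- **[Ho]** K. Hoechsmann, *Zum Einbettungsproblem*, J. Reine Angew. Math. 229 (1968), 81–106.
- **[Sc]** O. Schreier, *Über die Erweiterung von Gruppen I*, Monatsh. Math. Phys. 34 (1926), 165–180.
- **[Sp]** T. A. Springer, *Nonabelian $H^2$ in Galois cohomology*, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 164–182.
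- **[TZ]** O. Taussky, H. Zassenhaus, *On the similarity transformation between a matrix and its transpose*, Pacific J. Math. 9 (1959), 893–896.
- **[Wo]** M. M. Wood, *Parametrization of ideal classes in rings associated to binary forms*, J. Reine Angew. Math. 689 (2014), 169–199.
- **[Yu]** Z. Yun, *Lectures on Springer theories and orbital integrals*, arXiv:1602.01451.
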